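\documentclass[aps,onecolumn,eqsecnum,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Sharp buffer sizes for excision in 3D black hole evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We determine how far inside the horizon an excision boundary must lie
  for excised and full grid evolutions to agree outside. We consider
  wave systems on a 3D Cartesian grid of spacing $h$, with differences
  of order $p$, Kreiss-Oliger dissipation and continuous time. We prove
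  that a buffer of depth $d$ behind a dynamical horizon attenuates the
  effect of any boundary condition by a factor $\exp(-cd^{1/\theta}/h)$.
  In general $\theta=p/(p+2)$, and under an explicit sign condition
  $\theta=p/(p+1)$. For a subextremal Kerr black hole the first exponent
  is optimal for centered advection stencils and the second for upwinded
  ones: a stable excision reproduces the full grid evolution, uniformly
  over the data, if and only if $d/h^\theta\to\infty$. We also prove
  that no choice of finite stencils achieves this with a bounded number
  of buffer points.
\end{abstract}

\maketitle

\section{Introduction}

Black hole excision rests on the fact that no signal crosses a horizon
from the inside. A difference scheme does not share this property, since
its stencils reach in all directions and its short waves travel at the
wrong speed. Codes therefore keep a buffer of grid points between the
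horizon and the excised region, whose size is usually chosen by trial.

The technique goes back to Unruh and Thornburg~\cite{Thornburg87}, and
was developed for evolutions in~\cite{Seidel92,Alcubierre01}. Alcubierre
{\em et al.}~\cite{Alcubierre04} tested it by evolving the same distorted
and colliding black holes with and without ``lego'' excision. The
differences between their runs converged away at second order. They kept
the coordinate depth of the buffer fixed under refinement, and also noted
a case in which two or three buffer points gave accurate waveforms.

Later work settled the corresponding continuum question. Brown {\em et
al.}~\cite{Brown07,Brown09} proved that constraint violations of the
standard BSSN system stay inside the hole, and observed that gauge modes
escape; see also~\cite{Etienne07}. For discrete model problems, stable
boundary treatments were constructed for cubic regions and in one
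dimension~\cite{Calabrese04,Calabrese06}. Short wavelength errors crossing
the horizon were seen in the model of Szil\'agyi, Kreiss and
Winicour~\cite{Szilagyi05}, and numerical group speeds for centered and
upwinded stencils were computed by Chirvasa and Husa~\cite{Chirvasa10}.
Noise from the interior is still an obstacle to more accurate
schemes~\cite{Carroll26}. None of these works gives a bound on what
crosses the horizon, or determines the buffer that is needed.

In this paper we give such a bound and show that it is sharp. There are
three results.

First, a buffer of depth $d$ attenuates the difference between excised and
full grid runs by $\exp(-cd^{1/\theta}/h)$, whatever is done at the
excision boundary (Theorem~\ref{th:upper}). At fixed depth, the second
order agreement observed in~\cite{Alcubierre04} is thus replaced, for the
systems treated here, by exponential agreement. The horizon may be
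dynamical, and the excised region may move and have any shape.

Second, for the Kerr black hole we prove a lower bound of the same form
(Theorem~\ref{th:kerr}). For a scheme of order $p$, the exterior is
protected from arbitrary interior data if and only if the number of buffer
points satisfies
\begin{equation}
\frac dh\gg\left(\frac Mh\right)^{2/(p+2)}\ \text{(centered advection)},
\qquad
\frac dh\gg\left(\frac Mh\right)^{1/(p+1)}\ \text{(upwinded advection)}.
\label{eq:law}
\end{equation}

Third, better stencils cannot remove this growth. For every stable and
consistent choice of finite stencils, the number of buffer points must
grow at least like a positive power of the resolution
(Theorem~\ref{th:any}).

The closest mathematical work is that of Brenner and Thom\'ee. They proved
exponential smallness in half-spaces where the exact solution vanishes,
for symmetric hyperbolic systems with constant
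coefficients~\cite{Brenner71a}. The two exponents behind (\ref{eq:law}) are
known from the spreading of a jump under one-dimensional scalar
advection~\cite{Hedstrom68,Brenner71b}. In analogue gravity, superluminal
modes are known to emerge from the interior~\cite{Corley98}, and dispersion
to broaden the horizon~\cite{Coutant14}. Here we must treat a curved
horizon in 3D, variable coefficients, a system of second order in space
and an unspecified boundary condition. We use exponential weights, as
in~\cite{Apelkrans68}, and the sign of a dispersive commutator, as in
Kato's smoothing estimate~\cite{Kato83}.

The next section describes the schemes and derives an energy estimate and
a family of wave packets. We then apply these to dynamical horizons, to
the Kerr black hole and to arbitrary stencils. All results are analytical.

\section{Model and Methods}

\subsection{Evolution System and Differencing}

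Let $\alpha$, $\beta^j$ and $\gamma_{ij}$ be the lapse, shift and spatial
metric, and put $a^{ij}=\alpha^2\gamma^{ij}$. A system of wave equations
takes the form
\begin{equation}
\partial_tu=\beta^j\partial_ju+v,\qquad
\partial_tv=\beta^j\partial_jv+a^{ij}\partial_i\partial_ju
+\text{lower order terms}.
\label{eq:wave}
\end{equation}
The Einstein equations in generalized harmonic gauge with prescribed
source functions have this form, with $u$ the spacetime
metric~\cite{Pretorius05}. We work on $[0,t_*]\times\mathbb R^3$. The
coefficients are smooth and bounded with all their derivatives, and
$a^{ij}$ is uniformly positive. Singularities are understood to be
smoothed deep inside the hole, so that a full grid run exists.

On the grid $h\mathbb Z^3$ let $T_j$ be the shift by one point in direction
$j$. Put $\delta_j=T_j-1$ and $\Delta_j=\delta_j^*\delta_j$. Fix an even
order $p=2q\ge2$ and let $c_p=\binom pq^{-1}$. The standard centered first
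and second differences $D_j$ and $D_j^{(2)}$ have symbols $iS(\xi_j)/h$ and
$-\Omega(\xi_j)/h^2$, where
\begin{equation}
S'=1-c_p\bigl(2\sin\tfrac\xi2\bigr)^p,\qquad \Omega'=2S,\qquad
S(0)=\Omega(0)=0.
\label{eq:symbols}
\end{equation}
Indeed these are trigonometric polynomials of degree $q$ which are accurate
to order $p$, and this determines the stencils. The scheme is
\begin{equation}
\partial_tu=Bu+v+F_u,\qquad \partial_tv=Bv+Lu+F_v,
\label{eq:scheme}
\end{equation}
where $F_u$ and $F_v$ collect the lower order terms, and
\begin{gather}
L=\sum_{i\ne j}a^{ij}D_iD_j+\sum_ja^{jj}D_j^{(2)},\qquad
B=\sum_j\Bigl(\beta^jA_j-\frac{\sigma_j}h\Delta_j^{q+1}\Bigr),\\
A_j=D_j+\iota\,\frac{c_p}q\,\Delta_j^q\,\frac{T_j-T_j^{-1}}{2h},\qquad
\sigma_j=\sigma+\iota\,\frac{c_p}p\,|\beta^j|.
\end{gather}
The constant $\sigma>0$ is the strength of the Kreiss-Oliger
dissipation~\cite{Kreiss73}. The choice $\iota=0$ gives centered advection.
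The choice $\iota=1$ gives the usual order $p$ stencil displaced by one
point along the shift, written as the sum of its odd and even parts. We
call it upwinded; for $p=2$ it is the advection stencil
of~\cite{Alcubierre04}. The symbols of $hD_j$ and $hA_j$ are
$i[\xi+c\,\xi^{p+1}+O(\xi^{p+3})]$, with $c$ equal to
\begin{equation}
c_D=-\frac{c_p}{p+1},\qquad c_A=c_D+\iota\,\frac{c_p}q,
\end{equation}
respectively.

An integral without a measure denotes $h^3$ times a sum over grid points.
We write
\[
z_j=\delta_ju/h,\qquad U=(v,z_1,z_2,z_3),\qquad \cE=|u|^2+|U|^2,\qquad
|F|^2=|F_u|^2+|\delta F_u/h|^2+|F_v|^2 .
\]
Here and below $|\delta^kf|^2$ is the sum of the squares of all differences
of order $k$, including mixed ones. All solutions to which estimates are
applied have finite energy $\int\cE$. A pointwise bound $O(f)$ may involve
the values of $f$ within a fixed number of grid steps. Positive constants
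$c$ and $C$ do not depend on $h$ or $d$.

\subsection{Horizon and Buffer Zone}

The horizon is the zero set of a smooth function $\rho(t,x)$ with bounded
derivatives, which is positive outside. Its cross sections are compact, and
$n=\nabla\rho$ is bounded away from zero on a collar $|\rho|\le d_0\le1$.
With $|n|_a^2=a^{ij}n_in_j$, define there
\begin{equation}
\nu=n/|n|_a,\qquad V^j=a^{jk}\nu_k-\beta^j,\qquad
\Theta=\partial_t\rho-\beta^jn_j+|n|_a .
\end{equation}
We extend $\nu$ smoothly beyond the collar, and use the same formula for
$\Theta$ everywhere. Thus $V$ is the velocity of the outgoing light rays,
and $\Theta$ is the rate of change of $\rho$ along them. We assume
\begin{equation}
\Theta\le\kappa\rho\quad\text{for }-d_0\le\rho\le0,\qquad\kappa>0.
\label{eq:trap}
\end{equation}
It follows that $\Theta\le C\rho$ for $\rho>0$. Every smooth outgoing null
hypersurface can be described in this way. For then $\Theta/\rho$ is
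bounded, and replacing $\rho$ by $e^{kt}\rho$ adds $k$ to it.

The buffer is the region $-d<\rho\le0$. We write $E_{\rm buf}$ and
$E_{\rm ext}$ for $\int\cE$ over the buffer and over $\rho>0$. The buffer
that is needed depends on the sign of
\begin{equation}
b=c_p\sum_jn_j^{p+1}\left[\frac{a^{jj}\nu_j}{p+2}-\frac{V^j}{p+1}
-\iota\,\frac{\beta^j}q\right],
\label{eq:b}
\end{equation}
which is the leading dispersion coefficient for outgoing waves with fronts
parallel to the horizon. We call the scheme {\em subluminal} if $b<0$ on
the whole horizon. In that case we shrink $d_0$ so that $b\le-c$ on the
collar. We set
\begin{equation}
m=\begin{cases}p&\text{if the scheme is subluminal},\\
p/2&\text{otherwise},\end{cases}
\qquad\theta=\frac m{m+1}.
\label{eq:m}
\end{equation}

For linear equations the test of~\cite{Alcubierre04} can be expressed by
one number. An {\em excision of depth} $d$ is a linear evolution rule which
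advances the given data at the points $\rho>-d$ by the interior scheme, and
ignores the initial data in $\rho<-2d$. It is {\em stable} if its energy in
$\rho>-d$ is at most $C$ times the energy $E(0)$ of the complete data, for
$t\le t_*$. Its {\em leakage} is
\begin{equation}
\cL=\sup_{\rm data}\ \sup_{t\le t_*}
\left(\frac{E_{\rm ext}[\text{excised run}-\text{full run}](t)}{E(0)}
\right)^{1/2}.
\end{equation}

\subsection{Weighted Energy}

We use a discrete reduction to first order, in the manner
of~\cite{Calabrese06b,Chirvasa10}. By (\ref{eq:symbols}), $S$ is concave on
$[0,\pi]$ and vanishes at both ends, so it is positive in between. Hence
$\Omega\ge c\sin^2(\xi/2)$ and $(\Omega-S^2)'=2S(1-S')\ge0$ there.
Moreover
\[
\Omega-S^2=r_0^2\,\xi^{p+2}+O(\xi^{p+4}),\qquad r_0^2=\frac{2c_p}{p+2}.
\]
The Fej\'er-Riesz theorem therefore gives a real difference operator $R_j$
with $D_j^{(2)}=D_j^2-R_j^*R_j$. Put
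\[
X_j=D_ju=\hat X(T_j)z_j,\qquad Y_j=R_ju=\hat Y(T_j)z_j.
\]
Here $\hat X$ and $\hat Y$ are Laurent polynomials with $\hat X(1)=1$ and
$\hat Y(w)=r_0(w-1)^q+O((w-1)^{q+1})$, and $|\hat X|^2+|\hat Y|^2\ge c$ on
the unit circle. The coefficients of $B$ are Lipschitz, and $Bu$ depends
only on $z$. Up to terms $O(|U|+|F|)$ we thus have
\begin{equation}
\partial_tv=Bv+\sum_{j,k}a^{jk}D_jX_k-\sum_ja^{jj}R_j^*Y_j,\qquad
\partial_tX_j=BX_j+D_jv,\qquad \partial_tY_j=BY_j+R_jv .
\label{eq:first}
\end{equation}
For a weight $W$ define
\begin{equation}
e=|v|^2+|X|_a^2+\sum_ja^{jj}|Y_j|^2,\qquad E_W=\int W\,(e+|u|^2).
\end{equation}
We write $e[\delta_j^k]$ for $e$ with $v,X,Y$ replaced by
$\delta_j^kv,\delta_j^kX,\delta_j^kY$. For $W=1$ the energy $E_1$ is
equivalent to $\int\cE$, and summation by parts in (\ref{eq:first}) gives
\begin{equation}
\dot E_1\le CE_1+C\int|F|^2 .
\label{eq:stab}
\end{equation}

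Our weight rises from zero to nearly one across the buffer. Let $s=\rho+d$,
$N=4(p+1)$ and $\lambda\ge1/d$. For $s>0$ put
\begin{equation}
\Phi=\lambda\Bigl(s-\frac d2\Bigr)+N\log\frac sd,\qquad
W=\frac1{1+e^{-\Phi}},\qquad \Lambda=\lambda+\frac Ns,\qquad
\mu=\frac{dW}{ds}=\Lambda W(1-W),\qquad\eta=h\Lambda .
\label{eq:weight}
\end{equation}
Throughout this subsection we assume that $s>0$ and $\eta\le\eta_0$ within a
fixed, sufficiently large number of grid steps of the support of every
field. The constant $\eta_0$ is small.

Let $g$ be $W$, or $\mu$ times a fixed power of $\eta$. Since $\Lambda\ge1$
and $|d^k\Phi/ds^k|\le C\Lambda^k$, we have
\begin{equation}
|\delta^kg|\le C\eta^kg,\qquad
|\delta^kW|\le Ch\mu\,\eta^{k-1}\quad(k\ge1),\qquad h\mu\le\eta W .
\label{eq:slow}
\end{equation}
The first bound also holds for $g^{1/2}$. In particular the weights are
comparable at neighboring points, so shifts are bounded in the norm
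$\|f\|_g^2=\int g|f|^2$.

\begin{lemma}\label{le:interp}
Let $\omega$ be $\eta$, $\eta^{1/2}$, or a constant in $[\eta_0,1]$. For
small $\eta_0$, any $\epsilon>0$ and $0\le k<l$,
\begin{align}
\|f\|_g&\le C\|\hat X(T_j)f\|_g+C\|\hat Y(T_j)f\|_g,\label{eq:equiv}\\
\|\delta^kf\|_g&\le C\sum_j\|\delta_j^kf\|_g
+C\sum_{i<k}\|\eta^{k-i}\delta^if\|_g,\label{eq:mixed}\\
\|\omega^{-k}\delta^kf\|_g&\le\epsilon\|\omega^{-l}\delta^lf\|_g
+C_\epsilon\|f\|_g.\label{eq:interp}
\end{align}
The constants do not depend on $\eta_0$ or $\omega$.
\end{lemma}

\pf Without weights the first two inequalities follow from Plancherel's
theorem, the second with no lower order terms. Apply them to $g^{1/2}f$ and
move $g^{1/2}$ through the differences using (\ref{eq:slow}). This gives
(\ref{eq:mixed}). It gives (\ref{eq:equiv}) with an extra term
$C\eta_0\|f\|_g$, which is absorbed. For the last inequality put
$N_k=\|\omega^{-k}\delta^kf\|_g$. One summation by parts and
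$\eta\le\omega$ give $N_k^2\le C(N_{k+1}+N_k)N_{k-1}$. Hence
$N_k\le\epsilon N_{k+1}+C_\epsilon N_{k-1}$, and (\ref{eq:interp}) follows
by induction. \epf

By (\ref{eq:equiv}), $E_W$ is equivalent to $\int W\cE$. The next lemma
says that the scheme carries energy outwards faster than light by at most
$C_1\eta^m$.

\begin{lemma}\label{le:flux}
There are $\eta_0$, $C_1$ and $C$, independent of $h$, $d$ and $\lambda$,
such that solutions of (\ref{eq:scheme}) supported as above satisfy
\begin{equation}
\dot E_W\le\int\mu\,(\Theta+C_1\eta^m)\,e+CE_W+C\int W|F|^2 .
\label{eq:flux}
\end{equation}
\end{lemma}

\pf The forcing and the time derivative of $\int W|u|^2$ require a
preliminary remark. The forcing contributes at most
$CE_W+C\int W|F|^2$, and we omit it from now on. In the derivative of
$\int W|u|^2$, the terms containing $\partial_tu$ are $O(E_W)$ because
$Bu=O(z)$. The remaining term is $\int\mu\,\partial_t\rho\,|u|^2$. For
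$\rho>d_0$ we have $\mu\le C\lambda e^{-\lambda s/2}W\le CW$. On the collar,
(\ref{eq:slow}) gives $\mu\le C\sum_jn_j\delta_jW/h$ for small $\eta_0$.
Summation by parts then yields
\[
\int\mu|u|^2\le C\int W\bigl(|u|^2+|z|^2\bigr)\le CE_W .
\]
It remains to differentiate $\int We$. Every term below that carries the
weight $\mu$ contributes $O(E_W)$ from $\rho>d_0$, so pointwise identities
are needed only on the collar. Define
\[
P=\|\delta^qU\|_\mu^2,\qquad I=\|\eta^qU\|_\mu^2,\qquad
H=\|\delta^{q+1}U\|_\mu^2,\qquad J=\|\eta^{-1/2}\delta^{q+1}U\|_\mu^2,
\]
and note that $H\le\eta_0J$. Call a term {\em negligible} if, for each
$\epsilon>0$ and all sufficiently small $\eta_0$, it is bounded by
$\epsilon P+C_\epsilon(I+H+E_W)$. By (\ref{eq:interp}) with $g=\mu\eta^p$
and $\omega=\eta$, the terms
\begin{equation}
\int\mu\,\eta^{p-k-l}|\delta^kU||\delta^lU|\ \ (k+l<p),\qquad
\int\mu\,\eta^{q-k}|\delta^kU||\delta^{q+1}U|,\qquad
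\int\mu\,\eta\,|\delta^qU|^2
\label{eq:negl}
\end{equation}
are negligible for $0\le k,l\le q$. We write $\simeq$ for equality up to
negligible terms. Moving $a^{ij}$, $\beta^j$ or $\sigma_j$ past a shift
costs $O(E_W)$ in every term below, so these can be treated as constants
when summing by parts.

{\em Step 1: commutators.} Let $Q=\hat Q(T_j)/h$ be $D_j$ or $A_j$, with
coefficient $c=c_D$ or $c_A$. Then
$\hat Q(w)=\log w+(-1)^qc(\log w)^{p+1}+O(|w-1|^{p+3})$. The Laurent
polynomial $\hat Q(ww')-\hat Q(w)-\hat Q(w')$ vanishes for $w=1$ and for
$w'=1$, and it vanishes to order $p+1$ at $(1,1)$. It therefore equals
\[
(p+1)\,c\,(w-1)\,[(1/w'-1)(w'-1)]^q
\]
plus multiples of $(w-1)(w'-1)^{p+1}$ and of $(w-1)^k(w'-1)^{p+1-k}$ with
$2\le k\le p$. Let $w$ shift $W$ and let $w'$ shift a field $f$. This
expands $h[Q(Wf)-WQf-fQW]$. By Taylor's theorem,
$QW=\mu n_j+O(\mu\eta^p)$ and $\delta_jW/h=\mu n_j+O(\mu\eta)$.

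Now let $f$ and $f'$ be components of $(v,X,Y)$, and multiply by $f'$. Sum
by parts $q$ times in the first two kinds of term. In the others, sum by
parts until at most $q$ differences act on $f$. By (\ref{eq:slow}) all
remainders have the form (\ref{eq:negl}), so
\begin{equation}
\int f'\,[Q(Wf)-WQf]\simeq
\int\mu\,n_j\bigl[ff'+(p+1)\,c\,\delta_j^qf\,\delta_j^qf'\bigr].
\label{eq:commQ}
\end{equation}
Similarly, write $R_j=\hat R(T_j)/h$. Then $\hat R(ww')-\hat R(w')$ equals
$(q+1)r_0(w-1)(w'-1)^q$ plus multiples of $(w-1)(w'-1)^{q+1}$ and of
$(w-1)^k(w'-1)^{q+1-k}$ with $k\ge2$. Since $Y=O(\delta^qU)$,
\begin{equation}
\int Y_j\cdot[R_j(Wv)-WR_jv]\simeq
(q+1)\,r_0\int\mu\,n_j\,Y_j\cdot\delta_j^qv .
\label{eq:commR}
\end{equation}

{\em Step 2: dissipation.} Sum by parts $q+1$ times. The terms in which a
difference falls on $W$ are of the second type in (\ref{eq:negl}). The
dissipation thus contributes $\simeq-2\mathcal D$, where
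$\mathcal D=h^{-1}\sum_j\int\sigma_jW\,e[\delta_j^{q+1}]$. Since
$\mu/\eta\le W/h$, Lemma~\ref{le:interp} gives
$J\le C\mathcal D+C\eta_0(P+I)$. The contribution is therefore at most
$-cJ$ plus negligible terms.

{\em Step 3: the flux.} Differentiate $\int We$ using (\ref{eq:first}),
$\partial_tW=\mu\,\partial_t\rho$, (\ref{eq:commQ}) and (\ref{eq:commR}).
The terms without explicit differences are $\mu$ times
\[
(\partial_t\rho-\beta^jn_j)\,e-2a^{jk}n_j\,v\cdot X_k
=\Theta e-|n|_a|G|_a^2-|n|_a\sum_ja^{jj}|Y_j|^2,\qquad G_k=X_k+\nu_kv .
\]
Hence, up to negligible terms,
\begin{equation}
\dot E_W\le\int\mu\,\Theta e-c\|G\|_\mu^2-cJ+\int\mu\,\cQ,
\label{eq:balance}
\end{equation}
where
\begin{align}
\cQ=-\sum_j\Bigl\{&(p+1)c_A\beta^jn_j\,e[\delta_j^q]
+2(p+1)c_D\,n_j\sum_ka^{jk}\,\delta_j^qv\cdot\delta_j^qX_k\nonumber\\
&+2(q+1)r_0\,a^{jj}n_j\,Y_j\cdot\delta_j^qv+|n|_a\,a^{jj}|Y_j|^2\Bigr\}.
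\label{eq:Q}
\end{align}

{\em Step 4: the case $m=q$.} We have $\int\mu\cQ\le CP$. Inequality
(\ref{eq:interp}), with $g=\mu\eta^q$ and $\omega=\eta^{1/2}$, gives
$P\le\epsilon J+C_\epsilon\int\mu\eta^q|U|^2$. Also
$I\le\int\mu\eta^q|U|^2$ and $H\le\eta_0J$. For small $\epsilon$ and
$\eta_0$ the term $-cJ$ absorbs the multiples of $J$. Then (\ref{eq:equiv})
gives (\ref{eq:flux}).

{\em Step 5: the subluminal case.} Write $\approx$ for pointwise equality
up to $O(\mathcal R)$, where
$\mathcal R=|\delta^qG|+|\delta^{q+1}U|+h|U|$. For any difference
$\delta^{\mathbf k}$ of order $q$,
\[
\delta^{\mathbf k}z_j\approx\delta^{\mathbf k}X_j
\approx-\nu_j\,\delta^{\mathbf k}v,\qquad
Y_j\approx-r_0\nu_j\,\delta_j^qv,\qquad \delta^{\mathbf k}Y_j\approx0 .
\]
Insert this in (\ref{eq:Q}) and use $2(q+1)-1=p+1$. Up to
$O(|\delta^qU|\mathcal R+\mathcal R^2)$ we obtain
$\cQ=\sum_jk_j|\delta_j^qv|^2$, with
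\[
k_j=2(p+1)\,n_j\Bigl[-c_A\beta^j+c_D\sum_ka^{jk}\nu_k
+\tfrac12r_0^2a^{jj}\nu_j\Bigr],\qquad \sum_jk_jn_j^p=2(p+1)\,b .
\]
The individual $k_j$ need not be negative. However, the identity
$\delta_iz_j=\delta_jz_i$ gives
$\nu_j\delta^{\mathbf k}\delta_iv\approx\nu_i\delta^{\mathbf k}\delta_jv$
for differences $\delta^{\mathbf k}$ of order $q-1$. Using this $q$ times,
we find $n_i^q\delta_j^qv\approx n_j^q\delta_i^qv$. Multiply $\cQ$ by
$\sum_in_i^p$ and exchange the differences in this way. The result is
\begin{equation}
\cQ=\frac{2(p+1)\,b}{\sum_in_i^p}\sum_j|\delta_j^qv|^2
+O\bigl(|\delta^qU|\mathcal R+\mathcal R^2\bigr).
\end{equation}
By (\ref{eq:mixed}) and the relations above,
$P\le C\sum_j\|\delta_j^qv\|_\mu^2+C\|\mathcal R\|_\mu^2$ up to negligible
terms. Since $b\le-c$, it follows that
\[
\int\mu\,\cQ\le-cP+C\|\delta^qG\|_\mu^2+C(I+H+E_W).
\]
Finally, (\ref{eq:interp}) with constant $\omega$ gives
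$\|\delta^qG\|_\mu^2\le C\omega^p\|G\|_\mu^2+C\omega^{-2}(H+E_W)$. Choose
$\omega$ so that the first term is absorbed in (\ref{eq:balance}). Choose
$\epsilon$ so that $-cP$ absorbs the multiples of $P$ from the negligible
terms. Then choose $\eta_0\le\omega$ so small that $-cJ$ absorbs the
multiples of $H$. There remains $CI\le C_1\int\mu\eta^pe$. \epf

\subsection{Wave Packets at the Horizon}

For the lower bounds we take $u$ to be scalar and allow any scheme
\begin{equation}
\partial_tu=B_1u+v,\qquad
\partial_tv=B_2v+Lu+\mathsf c^jD_ju+\mathsf c^0v+\mathsf c\,u .
\label{eq:general}
\end{equation}
Here $hB_1$, $hB_2$ and $h^2L$ are finite sums of shifts. All coefficients
are real functions of $(t,x)$, independent of $h$. We assume consistency,
meaning that the three symbols satisfy
$\hat B_i=i\beta^j\xi_j+O(|\xi|^2)$ and $\hat L=-|\xi|_a^2+O(|\xi|^3)$. We
also assume stability on the full grid, meaning that $\int\cE$ grows by a
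bounded factor between any two times in $[0,t_*]$. By (\ref{eq:stab}) the
standard schemes (\ref{eq:scheme}) qualify.

Suppose that the horizon is null, and that the coefficients are smooth near
a point $x_0$ of the horizon at $t=0$. Near this point let $\varphi$ solve
the eikonal equation
$\partial_t\varphi-\beta^j\partial_j\varphi+|\nabla\varphi|_a=0$, with
$\varphi=\rho$ at $t=0$. Its zero set is the horizon. In this subsection
$n$, $V$ and $b$ are computed from $\varphi$, which does not change the
sign of $b$ on the horizon. Define $\pi_k$ by expanding in a scalar $\xi$,
\begin{equation}
\bigl(i\xi\,\partial_t\varphi-\hat B_2(\xi n)\bigr)
\bigl(i\xi\,\partial_t\varphi-\hat B_1(\xi n)\bigr)-\hat L(\xi n)
=\sum_{k\ge1}\pi_k\,\xi^{k+2}.
\label{eq:pi}
\end{equation}
The $\xi^2$ term vanishes by the eikonal equation. For the standard
schemes, put $\bar\sigma=\sum_j\sigma_jn_j^{p+2}$. Then
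\begin{align*}
i\xi\,\partial_t\varphi-\hat B(\xi n)&=-i\xi|n|_a
-ic_A\xi^{p+1}\sum_j\beta^jn_j^{p+1}+\bar\sigma\xi^{p+2}+O(\xi^{p+3}),\\
-\hat L(\xi n)&=\xi^2|n|_a^2+\xi^{p+2}\sum_jn_j^{p+1}
\Bigl(2c_D\sum_ka^{jk}n_k+r_0^2a^{jj}n_j\Bigr)+O(\xi^{p+4}),
\end{align*}
and therefore
\begin{equation}
\pi_1=\dots=\pi_{p-1}=0,\qquad \pi_p=2|n|_a\,b,\qquad
\pi_{p+1}=-2i|n|_a\,\bar\sigma .
\label{eq:pistd}
\end{equation}

\begin{lemma}\label{le:lower}
Fix $K\ge1$, and consider any excisions of depth $d\le Kh^\vartheta/2$ along
a sequence $h\to0$.
\begin{enumerate}
\item[(i)] For a standard scheme with $b(x_0)>0$ and $\vartheta=p/(p+2)$,
we have $\liminf\cL\ge\exp(-CK^{1/\vartheta})$.
\item[(ii)] Suppose that $\pi_1,\dots,\pi_{k-1}$ vanish on the horizon near
$x_0$, that $\pi_k(x_0)\ne0$, and that $\vartheta=k/(k+1)$. Then
$\liminf\cL>0$.
\item[(iii)] For a standard scheme with $b(x_0)<0$ and $\vartheta=p/(p+1)$,
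we have $\liminf\cL\ge\exp(-CK^{1/\vartheta})$.
\end{enumerate}
The constant $C$ does not depend on $K$.
\end{lemma}

\pf If the data are supported in $\rho<-Kh^\vartheta$, the excised run
vanishes. It suffices to find such data for which the full run carries
energy into $\rho>0$. Complex data are allowed, since we can pass to the
real or imaginary part.

Given $u$, define $v=\partial_tu-B_1u$. The residual of the second equation
in (\ref{eq:general}) is then
\[
\cP u=(\partial_t-B_2-\mathsf c^0)(\partial_t-B_1)u-Lu
-\mathsf c^jD_ju-\mathsf c\,u .
\]
Taylor expansion of the shifts gives $\cP\sim\sum_ih^i\cP_i$. Here $\cP_0$
is the wave operator. For $i\ge1$, $\cP_i$ is a differential operator of
order at most $i+2$, whose symbol of that order at $d\varphi$ is $\pi_i$.
Let $i_0\ge1$ be the first positive index with $\cP_{i_0}\ne0$. For the
standard schemes $i_0\ge p$.

Take $u=\ell\,\Psi(t,x,y)$ with $y=\varphi/\ell$, and put $\tau=h/\ell$. We
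use profiles supported in $x$ near $x_0$, for which a derivative of order
$i$ in $(t,x)$ and of any order in $y$ is
$O(\Gamma^i(1+|y|/\Gamma)^{-2})$. Here $1\le\Gamma\ll1/\ell$. With
$\cT=\partial_t+V^j\partial_j$, the chain rule gives, for any fixed $i_1$,
\begin{equation}
\cP u=-2|n|_a(\cT+\gamma_0)\partial_y\Psi
+\frac1\ell\sum_{i=1}^{i_1}\tau^i\pi_i(-i\partial_y)^{i+2}\Psi
+O\bigl(\ell\Gamma^2+\tau^{i_0}\Gamma+\tau^{i_1+1}/\ell\bigr).
\label{eq:residual}
\end{equation}
The smooth function $\gamma_0$ comes from $\cP_0\varphi$ and the first order
terms, and the error carries the factor $(1+|y|/\Gamma)^{-2}$. Likewise
$U=(-|n|_a,n)\,\partial_y\Psi+O(\tau+\ell\Gamma)$, with the same factor.

Below, the energy of the packet will be of order $\ell\Gamma$, and
$\int|\cP u|^2=o(\ell\Gamma)$. By stability and Duhamel's formula, the
solution with the same data then differs from the packet by energy
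$o(\ell\Gamma)$. Since $h\ll\ell\Gamma$, the energies divided by
$\ell\Gamma$ are Riemann sums. They converge to integrals over the horizon
cross section and over $y/\Gamma$.

(i) Take $\tau=h^{1/(p+2)}$, $\ell=\tau^{p+1}$, $\Gamma=1/\tau$ and
$i_1=p+1$, so that $\ell\Gamma=h^\vartheta$. By (\ref{eq:pistd}),
\[
\cP u=-2|n|_a\,\partial_y\Bigl[(\cT+\gamma_0)\Psi
+\frac{ib}\tau(-i\partial_y)^{p+1}\Psi
+\bar\sigma(-i\partial_y)^{p+2}\Psi\Bigr]+O(\tau).
\]
Let $f\ne0$ be smooth and supported in $(-K-2,-K-1)$. For $\zeta>0$ put
\[
\Psi=\cA\,f\bigl(\tau y-(p+1)\zeta^p\cB\bigr)\,
\exp\bigl[i\zeta y-i\zeta^{p+1}\cB/\tau\bigr],\qquad
\cT\cB=b,\qquad(\cT+\gamma_0+\bar\sigma\zeta^{p+2})\cA=0 .
\]
Initially $\cB=0$, and $\cA$ is a fixed bump function near $x_0$. The terms
of order $1/\tau$ and of order one in the bracket cancel, so
$\cP u=O(\tau)$. Since $\tau y=\varphi/h^\vartheta$, the data lie in
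$\rho<-Kh^\vartheta$ for small $h$.

At a fixed small time $t_1>0$ we have $\cB\ge\cB_0>0$ on the support of
$\cA$. Choose $(p+1)\zeta^p\cB_0=K+3$. At time $t_1$ the packet then lies in
$\varphi\ge h^\vartheta-O(h)$, outside the horizon. Along each ray its
amplitude has been multiplied by at least
$c\exp(-C\zeta^{p+2})\ge\exp(-CK^{1/\vartheta})$.

(ii) Take $\ell=h^\vartheta=\tau^k$, $\Gamma=1$ and $i_1=k$. For $i<k$ we
have $\pi_i=O(\varphi)=O(\ell y)$, so these terms of (\ref{eq:residual}) are
$O(\tau/(1+|y|))$. Let $\hat f(\zeta)=\int e^{-i\zeta y}f\,dy$ be smooth with
compact support away from zero. Define $\Psi$ by $\partial_y\Psi=\cA g$,
where
\begin{equation}
\hat g=e^{-i\cB\zeta^{k+1}}\hat f,\qquad
\cT\cB=\frac{\pi_k}{2|n|_a},\qquad(\cT+\gamma_0)\cA=0,
\label{eq:multiplier}
\end{equation}
with the same initial values as before. The leading terms of
(\ref{eq:residual}) cancel. At a fixed small time $t_1$ the complex
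function $\cB$ has no zeros on the support of $\cA$. The energy divided by
$\ell$ tends to $\int\varrho|\cA|^2\|g\|^2\,dS$, where $\varrho$ is smooth
and positive and $\|g\|$ is the $L^2$ norm in $y$. For $E_{\rm ext}$ this
norm is replaced by the norm $\|g\|_+$ over $y>0$.

Let $\hat f$ concentrate near a real $\zeta\ne0$. Stability shows that
$\int\varrho|\cA|^2\exp(2\zeta^{k+1}\,{\rm Im}\,\cB)\,dS$ is bounded
independently of $\zeta$. Hence the multiplier in (\ref{eq:multiplier}) has
modulus at most one wherever $\cA\ne0$ on the horizon, and $g$ depends
continuously on $f\in L^2$.

Now let $f=e^{y+K}$ for $y<-K$, and $f=0$ otherwise. In $L^2$ we can
approximate it by functions $f_1$ of the above kind. We can also
approximate it by derivatives $f_2'$, with $f_2\in C_c^\infty(-\infty,-K)$.
The data $u=\ell\cA f_2$, $v=-|n|_a\cA f_2'$ lie in $\rho<-Kh^\vartheta$.
They differ from the packet built on $f_1$ by energy at most
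$C\ell\|f_1-f_2'\|^2+o(\ell)$, and by stability the same holds at time
$t_1$. Letting $h\to0$ and then refining the approximations, we obtain
\begin{equation}
\liminf\cL^2\ge c\int\varrho\,|\cA|^2\,\|g\|_+^2\,dS,\qquad
\hat g(\zeta)=\frac{\exp(iK\zeta-i\cB\zeta^{k+1})}{1-i\zeta}.
\label{eq:tail}
\end{equation}
If $\|g\|_+=0$, the Paley-Wiener theorem shows that this function $\hat g$
is bounded on ${\rm Im}\,\zeta\ge1$. But $k+1\ge2$, so there is a ray in the
open upper half plane on which ${\rm Im}(\cB\zeta^{k+1})>0$. On that ray
$\hat g$ is unbounded. Hence $\|g\|_+>0$.

(iii) In (\ref{eq:tail}) we now have $k=p$, and $\cB$ is real with
$-C\le\cB\le-c$. Let $w={\rm Im}\,\zeta\ge1$. Since $p$ is even,
${\rm Im}\,\zeta^{p+1}\ge-Cw^{p+1}$. Plancherel's theorem on horizontal
lines gives $\|e^{wy}g\|\le\exp(Cw^{p+1})$. Split the Fourier integral at
$y=0$ and use the Cauchy-Schwarz inequality to find
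\[
|\hat g(\zeta)|\le1+\|e^{2wy}g\|_+\le1+\|g\|_+^{1/2}\,\|e^{4wy}g\|^{1/2}.
\]
On the ray used in (ii), $|\hat g|\ge cw^{-1}\exp(cw^{p+1}-Kw)$. This
exceeds $2$ for $w=CK^{1/p}$ with $C$ large. Hence
$\|g\|_+\ge\exp(-CK^{(p+1)/p})$. \epf

\section{Applications}

\subsection{Results for Dynamical Horizons}

Our first result applies to the difference between two runs. It assumes
nothing about the fields at depths greater than $d$.

\begin{theorem}\label{th:upper}
Assume (\ref{eq:trap}), and let $\theta$ be given by (\ref{eq:m}). Let $h$
be small and $Ch^\theta\le d\le d_0$. Suppose that at the grid points with
$\rho>-d$ the pair $(u,v)$ vanishes initially and satisfies
(\ref{eq:scheme}), with $|F|^2=O(\cE)$ uniformly in $h$. Then
\begin{equation}
E_{\rm ext}(t)\le C\exp\Bigl(-\frac{c\,d^{1/\theta}}h\Bigr)
\int_0^te^{C(t-t')}E_{\rm buf}(t')\,dt' .
\label{eq:main}
\end{equation}
\end{theorem}

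\pf Fix $\eta_0$ and $C_1$ from Lemma~\ref{le:flux}. In (\ref{eq:weight})
take $\lambda=\epsilon_0d^{1/m}/h$, where $\epsilon_0\le\eta_0/2$ and
$C_1(4N+1)^m\epsilon_0^m\le\kappa/4$. Then
$\lambda d=\epsilon_0d^{1/\theta}/h\ge1$, if the constant in the hypothesis
on $d$ is large enough.

Choose a constant $k_0\ge2N/\eta_0$ which is large compared with the
stencil widths. Then $\eta\le\eta_0$ for $s\ge k_0h$. Multiply $(u,v)$ by a
smooth function of $s/h$ which is zero for $s\le2k_0h$ and one for
$s\ge3k_0h$. We apply Lemma~\ref{le:flux} to the product.

The cutoff adds a forcing with $|F|^2=O(h^{-4}\cE)$ in the layer
$k_0h\le s\le4k_0h$, and in this layer $\mu e=O(h^{-3}W\cE)$. Since
$h/d\le h^{1/(m+1)}$, we have there
\[
W\le e^\Phi\le Ce^{-\lambda d/2}(h/d)^N\le Ce^{-\lambda d/2}h^4 .
\]
The layer thus contributes at most $Ce^{-\lambda d/2}E_{\rm buf}$ to
(\ref{eq:flux}). Elsewhere the forcing contributes $O(E_W)$. It remains to
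bound $\mu(\Theta+C_1\eta^m)$, which we do in three regions.

For $s\le d/4$ we have $\Theta\le0$ and $\Lambda\le(\lambda d+N)/s$. Since
$N\ge m+1$ and $h^m\le d^{m+1}$,
\[
\mu\eta^m\le e^\Phi\Lambda^{m+1}h^m
\le e^{-\lambda d/4}(\lambda d+N)^{m+1}\frac{h^m}{d^{m+1}}
\le Ce^{-\lambda d/8}.
\]
For $s\ge d/4$ we have $\Lambda\le(4N+1)\lambda$, and so
$C_1\eta^m\le\kappa d/4$. In the region $d/4\le s\le3d/4$, condition
(\ref{eq:trap}) then gives $\Theta+C_1\eta^m\le0$.

For $s\ge3d/4$ we have $\Theta+C_1\eta^m\le Cs$ and
$\mu\le\Lambda We^{-\Phi}\le C\lambda We^{-\lambda s/3}$. The product is at
most $CW$.

Altogether $\dot E_W\le CE_W+Ce^{-\lambda d/8}E_{\rm buf}$, with $E_W(0)=0$.
Since $W\ge1/2$ for $\rho\ge0$, Gronwall's inequality gives
(\ref{eq:main}). \epf

For linear equations the condition on $F$ holds automatically. A boundary
condition may then be inconsistent, and may even amplify errors by a power
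of $1/h$. At fixed $d$ its effect outside is still $O(e^{-c/h})$. For the
nonlinear equations we obtain the following conditional statement.

\begin{corollary}\label{co:einstein}
Let $(\bar u,\bar v)$ be a smooth solution of the Einstein equations in the
form (\ref{eq:wave}), with bounded derivatives and a horizon satisfying
(\ref{eq:trap}). Let $(u_1,v_1)$ and $(u_2,v_2)$ be a full and an excised
run of the standard scheme, with the same data and with coefficients
computed from the numerical metric. Suppose that, uniformly on $\rho>-d$,
\[
u_1=\bar u+O(h^2),\qquad v_1=\bar v+O(h),\qquad
u_2=\bar u+O(h),\qquad v_2=O(1).
\]
Then for fixed $d$ the two runs differ outside the horizon by
$O(e^{-c/h})$ in the maximum norm. For each $k$ they differ by $O(h^k)$ as
soon as $d\ge C_k\,[h\log(1/h)]^\theta$.
\end{corollary}

\pf Write the equations for $u=u_2-u_1$ and $v=v_2-v_1$ with the
coefficients of $\bar u$. Then
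\[
F_u=(B[u_2]-B[\bar u])\,u+(B[u_2]-B[u_1])\,u_1 .
\]
The first term is $O(hz)$, so its difference quotient is $O(z)$. The
hypotheses bound the first difference quotients of $u_1$, $u_2$, $v_1$ and
the second ones of $u_1$. The advective part of the second term is
therefore $u$ times a factor with bounded difference quotients. Its
dissipative part is $O(hu)$.

In $F_v$ the terms $(B[u_2]-B[\bar u])v$ and $(L[u_2]-L[\bar u])u$ are
$O(U)$, because the coefficients differ by $O(h)$. The terms
$(B[u_2]-B[u_1])v_1$ and $(L[u_2]-L[u_1])u_1$ are $O(u)$. The lower order
terms are smooth functions of bounded arguments. Hence $|F|^2=O(\cE)$ at
all the points used in the proof of Theorem~\ref{th:upper}, and
$E_{\rm buf}\le C$. Apply (\ref{eq:main}), and note that the maximum norm is
at most $h^{-3/2}E_{\rm ext}^{1/2}$. \epf

Thus first order accuracy in the buffer already forces agreement to all
orders outside, and hence agreement of the extracted waveforms.

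\subsection{Results for the Kerr Black Hole}

We now take the scalar wave equation on a Kerr background of mass $M$ and
spin parameter $|a_*|<M$, in Cartesian Kerr-Schild coordinates. Near the
horizon we put $\rho=r-r_+$.

\begin{theorem}\label{th:kerr}
Let $\theta=p/(p+2)$ for centered advection and $\theta=p/(p+1)$ for
upwinded advection. Stable excisions exist for every depth $d\le d_0$. For
every stable family of excisions, as $h\to0$,
\begin{equation}
\cL\to0\quad\text{if and only if}\quad d/h^\theta\to\infty .
\end{equation}
If $d=Kh^\theta$ with $K$ fixed and sufficiently large, then
\begin{equation}
\exp(-CK^{1/\theta})\le\liminf\cL\le\limsup\cL\le C\exp(-cK^{1/\theta}),
\end{equation}
with $c$ and $C$ independent of $K$. Necessity and the lower bound do not
require the excision to be stable.
\end{theorem}

\pf The metric is the flat one plus $\mathsf f\,(dt+l_jdx^j)^2$, where
$\mathsf f=2Mr/\Sigma$, $\Sigma=r^2+a_*^2x_3^2/r^2$, and
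\[
l_1+il_2=\frac{x_1+ix_2}{r+ia_*},\qquad l_3=\frac{x_3}r,\qquad
n=\nabla r=\frac1\Sigma\Bigl(rx_1,\ rx_2,\ \frac{r^2+a_*^2}r\,x_3\Bigr).
\]
One has $l_jn_j=1$ and
\[
\beta^j=\frac{\mathsf f\,l_j}{1+\mathsf f},\qquad
a^{ij}=\frac1{1+\mathsf f}\Bigl(\delta^{ij}
-\frac{\mathsf f\,l_il_j}{1+\mathsf f}\Bigr),\qquad
|n|_a^2-(\beta^jn_j)^2=\frac{(r-r_+)(r-r_-)}{(1+\mathsf f)\,\Sigma}.
\]
The last identity gives (\ref{eq:trap}). On the horizon
$\mathsf f=(r^2+a_*^2)/\Sigma\ge1$, and
\[
|n|_a=\frac{\mathsf f}{1+\mathsf f},\qquad
V^j=\frac{n_j}{\mathsf f}-l_j,\qquad
\frac{a^{jj}}{|n|_a}\le\frac1{\mathsf f}.
\]

Consider centered advection. At the north pole $\mathsf f=1$ and
$n=l=(0,0,1)$. Hence $V=0$ and $b=c_p/(2p+4)>0$ there.

For upwinded advection, (\ref{eq:b}) gives on the whole horizon
\begin{equation}
\frac b{c_p}\le-\frac{\sum_jn_j^{p+2}}{(p+1)(p+2)\,\mathsf f}
-\left[\frac{2\mathsf f}{p\,(1+\mathsf f)}-\frac1{p+1}\right]
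\sum_jl_jn_j^{p+1}.
\end{equation}
The bracket is positive because $\mathsf f\ge1$. We claim that the last sum
is nonnegative. The components $l_3$ and $n_3$ have the same sign. The
vector $(n_1^{p+1},n_2^{p+1})$ lies in the same sector as $(x_1,x_2)$, among
the eight cut out by the axes and diagonals. It thus makes an angle of at
most $\pi/4$ with $(x_1,x_2)$. The vector $(l_1,l_2)$ makes the angle
$\arctan(|a_*|/r_+)<\pi/4$ with $(x_1,x_2)$. Their scalar product is
therefore nonnegative, which proves the claim. So the upwinded scheme is
subluminal for every spin and every order.

In both cases $\theta$ agrees with (\ref{eq:m}). For a stable excision the
difference of the runs has $E_{\rm buf}\le CE(0)$, and
Theorem~\ref{th:upper} gives sufficiency and the upper bound. For the lower
bound apply Lemma~\ref{le:lower} with $2K$ in place of $K$. In the centered
case use part (i) at the pole. In the upwinded case use part (iii) at a
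point where no $\beta^j$ vanishes, so that the $\sigma_j$ are smooth. If
$d/h^\theta$ does not tend to infinity, it is bounded along a subsequence,
and the same argument gives necessity.

It remains to exhibit a stable excision. Excise the points with
$\rho\le-d$. The energy $E_1$ defines a time independent inner product. Let
$\Pi$ be the orthogonal projection whose kernel consists of the fields
supported on the excised points. It leaves the retained values unchanged,
and fills the excised ones by the extension of least energy, which depends
only on the retained values. (An elliptic filling was applied to initial
data in~\cite{Brown07}.) Write the scheme as
$\dot{\mathbf u}=\mathcal M\mathbf u$, and solve
$\dot{\mathbf u}=\Pi\mathcal M\mathbf u$ with projected data. This is the
interior scheme with ghost values supplied by $\Pi$. Since
$\Pi\mathbf u=\mathbf u$, (\ref{eq:stab}) gives
$\dot E_1=2\langle\mathbf u,\mathcal M\mathbf u\rangle\le CE_1$. \epf

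The number of buffer points must therefore outgrow the powers listed in
Table~\ref{tab:points}. The proof shows why the two schemes differ. With
centered advection, short outgoing waves near the pole outrun the horizon,
and only dissipation stops them. With upwinding they fall behind, and only
an evanescent tail reaches the exterior.

\begin{table}[h]
\caption{Threshold for the number $d/h$ of buffer points on a Kerr
background.}
\label{tab:points}
\begin{tabular}{lcccc}
\hline\hline
 & $p=2$ & $p=4$ & $p=6$ & $p=8$\\
\hline
centered & $(M/h)^{1/2}$ & $(M/h)^{1/3}$ & $(M/h)^{1/4}$ & $(M/h)^{1/5}$\\
upwinded & $(M/h)^{1/3}$ & $(M/h)^{1/5}$ & $(M/h)^{1/7}$ & $(M/h)^{1/9}$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Results for Arbitrary Stencils}

One might hope to remove the growth altogether, for example with fully
one-sided differences, or with stencils that vary from point to point to
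follow the horizon. This is impossible on a Cartesian grid.

\begin{theorem}\label{th:any}
On the same Kerr background, take any consistent and stable scheme
(\ref{eq:general}) whose coefficients are independent of time and smooth
near some point of the horizon. There is an integer $k\ge1$ such that, for
every family of excisions, $\cL\to0$ implies
\begin{equation}
\frac dh\,\Bigl(\frac hM\Bigr)^{1/(k+1)}\to\infty .
\end{equation}
In particular, a bounded number of buffer points never gives $\cL\to0$.
\end{theorem}

\pf On the horizon $\partial_t\varphi=0$, and $\nabla\varphi$ is a positive
multiple of $\nabla r$. The left side of (\ref{eq:pi}) is there the
restriction to the line $\xi n$ of the trigonometric polynomial
\[
(\hat B_2\hat B_1-\hat L)(\boldsymbol\xi)
=\sum_{\mathbf k\in\mathbb Z^3}C_{\mathbf k}(x)\,
e^{i\mathbf k\cdot\boldsymbol\xi}
=|\boldsymbol\xi|_a^2-(\beta\cdot\boldsymbol\xi)^2+O(|\boldsymbol\xi|^3).
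\]
Its order of vanishing at $\xi=0$ is thus independent of time. The
quadratic part is positive when $\boldsymbol\xi\ne0$ and
$\beta\cdot\boldsymbol\xi=0$, so the $C_{\mathbf k}(x)$ do not all vanish.

The horizon is an ellipsoid. Every open piece of it therefore contains a
point where the components of $n$ are linearly independent over
$\mathbb Q$. At that point the frequencies $\mathbf k\cdot n$ are distinct,
so the exponentials $e^{i\xi\,\mathbf k\cdot n}$ are linearly independent.
The analytic function (\ref{eq:pi}) is then not identically zero, and some
$\pi_k$ is nonzero.

Take an open piece of the horizon near which the coefficients are smooth.
Let $k$ be the least index for which $\pi_k$ does not vanish identically on
it. Lemma~\ref{le:lower}(ii) applies at a point where $\pi_k\ne0$. It shows
that $\cL$ stays away from zero along any sequence on which
$d/h^{k/(k+1)}$ is bounded. \epf

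\section{Conclusions}

We have shown that a horizon protects the exterior of a finite difference
evolution from the excision boundary, and have found the depth at which
this protection begins. A buffer of fixed coordinate size, as used
in~\cite{Alcubierre04}, gives exponentially good protection. On a Kerr
background it may shrink under refinement as long as it stays above the
thresholds (\ref{eq:law}), and no further. Upwinding the shift terms, which
is known to improve accuracy in practice~\cite{Pollney11}, lowers the
threshold at every order. No finite stencil lowers it to a fixed number of
points.

The lower bounds concern the worst case over all data, including short
waves, and measure energy anywhere outside the horizon. A particular smooth
solution with an accurate boundary condition can do well with a thinner
buffer. There is thus no conflict with the good waveforms obtained
in~\cite{Alcubierre04} with two or three points.

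The results have several limits. Time is continuous, the constants are not
evaluated, and (\ref{eq:main}) allows exponential growth in time.
Corollary~\ref{co:einstein} assumes that both runs stay close to a smooth
solution. We have not proved stability of the time derivative copy
of~\cite{Alcubierre01,Alcubierre04}, although (\ref{eq:main}) holds for it
in terms of the energy it produces in the buffer. Finally, we treat
formulations whose principal part is the wave operator of the spacetime.
For BSSN with 1+log slicing, gauge modes leave the hole already in the
continuum~\cite{Brown09}, so an analogous theorem would have to be stated
for gauge invariant quantities.

\end{document}
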